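\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title[The universal current in partially filled pumps]{Exactness of the universal current in partially filled Thouless pumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

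\begin{document}

\begin{abstract}
A Thouless pump with a partially filled band has no many-body gap, and the drive heats it. Lindner, Berg and Rudner predicted that it nevertheless carries, for a very long time, a current equal to the filling times the Chern number. We prove this law for interacting lattice fermions in narrow bands, in any dimension, with no correction at any order in the frequency, the bandwidth or the interaction. For every sufficiently regular drive, it holds for all but an exponentially small fraction of the initial states. Once weak random pulses are added to the drive, it holds for all initial states simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

A gapped ground state that is driven slowly around a cycle transports an integer charge. This was discovered in~\cite{Thouless}, extended to interacting particles in~\cite{NT}, and proved without flux averaging in~\cite{BBDF}. At a finite speed of the drive, the corrections vanish to all orders~\cite{KS,BDFL}, and the underlying adiabatic theorem~\cite{BDF} is now known with stretched exponential errors~\cite{BMY}. All of these results rest on a gap in the many-body spectrum.

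There is no such gap when a band is only partially filled. An interacting system then absorbs energy however slowly it is driven. Lindner, Berg and Rudner~\cite{LBR} argued that this heating produces a universal law of its own. Their prediction has three parts. Particles are exchanged between the bands only on an exponentially long time scale. Well before that, the occupation of each band becomes uniform in the crystal momentum. In the resulting quasi-steady state, the charge pumped per cycle is
\begin{equation}\label{LBR}
\Delta Q=(\nu_--\nu_+)\,\Ch ,
\end{equation}
where $\nu_\mp$ are the fillings of the lower and upper band and $\Ch$ is the Chern number of the lower one. A bound supporting the first part was obtained in~\cite{GBRL}. To our knowledge, the other two have so far rested on maximal entropy arguments and on numerics~\cite{LBR,GBRL,GBBLR}.

We prove~(\ref{LBR}) in two complementary forms. Let $\epsilon$ be the largest of the frequency, the bandwidth and the interaction strength, divided by the band gap. For a drive of Gevrey class $\alpha$, where $\alpha=1$ is the analytic case, let
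\begin{equation}\label{eta}
\eta=\exp(-c\,\epsilon^{-1/\alpha}).
\end{equation}
Theorem~\ref{thm:A} concerns an arbitrary drive. It states that the charge pumped in the $n$th cycle is
\begin{equation*}
\Delta Q_n=(\nu_--\nu_+)\,\Ch+\mathcal O\big((s+n\eta)^{1/2}\big)+\mathcal O(\ep{-cL}).
\end{equation*}
Here $L$ is the linear size, the fillings refer to slightly dressed bands, and $s$ is the amount by which the initial entropy density falls short of its maximum at these fillings. In the quasi-steady state $s=0$, and the law is exact beyond all orders in $\epsilon$. Theorem~\ref{thm:B} concerns an arbitrary initial state. If a weak random potential is applied briefly in each cycle, then with overwhelming probability the time averaged occupations become uniform, and the time average of~(\ref{LBR}) holds \emph{in operator norm}. The random potential may itself be smaller than any power of $\epsilon$.

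The method comes from the proof by Bachmann, De Roeck, Fraas and Lange~\cite{BDFL} that the Hall response is exactly linear. We apply it to the band populations in place of a ground state projection.

All constants below are independent of the volume. We do not prove that a given state of low entropy relaxes under a given drive without randomness. That statement is false for free particles, and with interactions it is an instance of the general problem of thermalization. Bosons, which are also discussed in~\cite{LBR}, are not treated.

\section{The Thouless pump at partial filling}\label{sec:pump}

Consider fermions on a $d$-dimensional torus of side $L$. The lower and the upper band, each of which may have several branches, are given by complementary projections $P_-(k,t)$ and $P_+(k,t)$. The period of the drive is the unit of time. We write $\dG$ for second quantization, so that $N_\beta(t)=\dG(P_\beta(t))$ is the population of the band $\beta\in\{-,+\}$. The Hamiltonian has the form
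\begin{equation*}
H(t)=\epsilon^{-1}\Delta(t)N_+(t)+V(t).
\end{equation*}
The first term is the band gap. The dispersion of the bands, the disorder and the interactions are all contained in $V$, which conserves the total charge but need not commute with $N_\pm$. The motion inside a band may be strongly interacting.

Let $P$ denote either of $P_\pm$. Kato's generator~\cite{Kato} of parallel transport is
\begin{equation*}
\mathsf k=\iu[\partial_tP,P],\qquad K=\dG(\mathsf k),
\end{equation*}
and it satisfies $\partial_tP=-\iu[\mathsf k,P]$. Therefore
\begin{equation}\label{Hpar}
H_\parallel=\epsilon^{-1}\Delta N_++K\qquad\text{obeys}\qquad \partial_tN_\beta+\iu[H_\parallel,N_\beta]=0 .
\end{equation}
We shall see that the current of $H_\parallel$ in the first coordinate direction is, up to a time derivative, the second quantization of the curvature $\Omega$, where
\begin{equation*}
\Omega=\iu[\partial_tP,\partial_{k_1}P],\qquad
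\Ch=\frac1{2\pi}\int_0^1\!dt\int_0^{2\pi}\!dk_1\,\tr\big(P_-\Omega\big)(k,t).
\end{equation*}
The Chern number $\Ch$ is an integer and does not depend on $k_2,\dots,k_d$. The matrix $\Omega(k,t)$ is traceless, and Riemann sums of periodic analytic functions converge exponentially fast. With the trace now taken on the one-particle space of the torus, this gives
\begin{equation}\label{Riemann}
L^{-d}\int_0^1\tr(P_\mp\Omega)\,dt=\pm\Ch+\mathcal O(\ep{-cL}).
\end{equation}
This is~(\ref{LBR}) for the ideal pump $H_\parallel$ in the quasi-free state with covariance $\nu_-P_-+\nu_+P_+$, which has infinite temperature within each band.

The Hall effect is a special case. In two dimensions, a uniform electric field $E$ is described by $P(k,t)=P(k_1,k_2+2\pi t)$, one cycle being one Bloch period. Then~(\ref{LBR}) says that a hot, interacting Chern band at filling $\nu$ carries a mean Hall current of magnitude $\nu|\Ch\,E|/2\pi$.

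\section{Charge transport and the dressing of the bands}\label{sec:idea}

The argument of~\cite{BDFL} compares the physical evolution with an auxiliary one that preserves a dressed ground state exactly. The auxiliary propagator is the product of the dressing, of parallel transport, and of a flow that fixes the ground state. Charge transport is additive under products. The dressing contributes nothing over a cycle, and neither does the last factor, because its transport is an integer index which vanishes by continuity.

We keep this scheme. We construct a periodic unitary $W(t)$ that transforms $H$ into $H_\parallel+D+R$. Each local term of $D$ commutes with both populations, and $R$ is locally smaller than $\eta$. Up to a time derivative and a negligible error, the current is then $\dG(\Omega)$ plus the current of $D$.

Two difficulties arise. The first is that no index governs the flow of $D$. Its invariant subspaces have exponentially large dimension, and the charge it transports depends on the state. However, its current is a sum of commutators with local operators that conserve both populations. The expectation is therefore bounded by a functional $\caE(\sigma)$ that measures how far the state $\sigma$ is from commuting with such operators. This is a quantitative form of Bloch's theorem on the absence of equilibrium currents~\cite{Watanabe}.

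The second difficulty is to show that $\caE$ becomes small. We bound it by the entropy that a random pulse adds to the averaged state. The entropy density is bounded, so most pulses add very little. This is in the spirit of the entropy method of~\cite{GPV} and of the use of weak noise in~\cite{OVY}. Here the noise is a smooth on-site potential, which acts together with the interactions and does not conserve the band populations. Since~(\ref{LBR}) is linear in the fillings, we never need to know that the density becomes homogeneous. A matrix martingale inequality~\cite{Tropp} finally removes the average over the pulses.

The closest earlier work on the problem is~\cite{GBRL}, which adapts the theory of prethermalization~\cite{ADHH} to bound the transfer between the bands. Proposition~\ref{prop:dress} is a result of the same type, proved by Neishtadt's iteration~\cite{Neishtadt}, and we claim no novelty for the long lifetime itself. We need a version that holds for all values of a flux, since the current is obtained by differentiating it. The charge flow at infinite temperature has also been studied as an invariant of exactly symmetric, locality preserving unitaries~\cite{ZL}. For the related question of pumping in Mott insulators with incoherent spins, see~\cite{KSBR}.

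\section{Universality of the charge transport}

\subsection{Spatial setup}

Fix $d\geq1$ and $m\geq2$. A site $y\in\bbZ^d\times\{1,\dots,m\}$ consists of a cell and an orbital. We denote by $X(y)$ the first coordinate of the cell and by $|y-z|$ the $\ell^\infty$ distance between cells. The system lives on $\Lambda=\bbZ^d/L\bbZ^d$, with one-particle space $\mathfrak h=\ell^2(\Lambda;\mathbb C^m)$. The annihilation operator $a_y$ and the basis vector $\delta_y\in\mathfrak h$ depend only on $y$ modulo $L\bbZ^d$. A state is a density matrix $\sigma$ on the fermionic Fock space. We write $\sigma(A)=\Tr(\sigma A)$, and $\caS(\sigma)$ and $\caS(\sigma|\omega)$ for the entropy and the relative entropy.

Interactions are specified on $\bbZ^d$ and are invariant under translations by $L\bbZ^d$. The symbol $\sum'$ denotes a sum over one representative of each translation class. In particular, $\dG(b)=\sum' b(y,z)a_y^*a_z$ for a translation invariant kernel $b$. A flux $\phi$ is inserted by the substitution
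\begin{equation}\label{flux}
a_y\longmapsto\ep{\iu\phi X(y)}a_y ,
\end{equation}
which shifts $k_1$ to $k_1+\phi$ in the symbol of $b$. Unless we say otherwise, operators and their $\phi$-derivatives are taken at $\phi=0$.

\subsection{Assumptions}

The Hamiltonian is
\begin{equation}\label{H}
H(t)=\epsilon^{-1}\Delta(t)N_+(t)+V(t)+\Xi(t),
\end{equation}
where $\Delta>0$, the orthogonal projections $P_\pm(k,t)$ have ranks $m_\pm\geq1$ and add up to the identity, and
\begin{equation*}
V(t)=\sum_{p=1}^{p_0}\ \sideset{}{'}\sum_{y_1,\dots,y_{2p}}v(t;y_1,\dots,y_{2p})\,a^*_{y_1}\cdots a^*_{y_p}a_{y_{p+1}}\cdots a_{y_{2p}} .
\end{equation*}
Reversing the order of the sites conjugates $v$, so that $V$ is self-adjoint. It need not be translation invariant on $\Lambda$. The following assumption is in force throughout.

\begin{assumption}[Regular, local, periodic driving]\label{ass:drive}
The functions $\Delta$, $P_\pm$ and $v$ have period $1$ in $t$. There are $\alpha\geq1$ and $M,\zeta>0$ such that, for all $j\geq0$, the $j$th time derivatives of
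\begin{equation*}
1/\Delta(t),\qquad \ep{2\zeta|y-z|}P_\pm(t;y,z),\qquad \ep{2\zeta\diam\{y_1,\dots,y_{2p}\}}v(t;y_1,\dots,y_{2p})
\end{equation*}
are bounded in modulus by $M^{j+1}j!^\alpha$.
\end{assumption}

The term $\Xi$ is either zero or of the following form.

\begin{assumption}[Random pulses]\label{ass:pulse}
We have $\alpha>1$ and
\begin{equation*}
\Xi(t)=f\Big(\frac{n-t}{\tau}\Big)\sideset{}{'}\sum_y\xi_{y,n}\,a_y^*a_y\qquad(n-1<t\leq n).
\end{equation*}
Here $0<\tau\leq1$, and $f\neq0$ is supported in $(0,1)$, takes values in $[0,1]$ and satisfies $|f^{(j)}|\leq M^{j+1}j!^\alpha$. The variables $\xi_{y,n}$, one for each site of the torus and each cycle, are independent and uniform in $[-\lambda,\lambda]$, with $0<\lambda\leq1$. Moreover,
\begin{itemize}
\item[(i)] the graph on $\bbZ^d\times\{1,\dots,m\}$ whose edges are the pairs with $P_-(0;y,z)\neq0$ is connected;
\item[(ii)] $P_-(0;y,y)\neq1/2$ for all $y$.
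\end{itemize}
\end{assumption}

Conditions (i) and (ii) concern a single instant of the cycle. They hold for the Rice--Mele projections at an instant where the hopping is uniform and the staggered potential is not zero.

The constants $C,c>0$ may change from line to line. They depend on $d,m,p_0,\alpha,M,\zeta$, and under Assumption~\ref{ass:pulse} also on $P_-(0)$, $f$ and $\tau$. They never depend on $\epsilon$, $L$, $\lambda$, the number of cycles, the values of the $\xi_{y,n}$, or the state. We always assume that $\epsilon\leq c$ and $L\geq C$.

\subsection{Current, fillings and entropy}

Let $U(t)$ solve $\iu\partial_tU=HU$ with $U(0)=1$. The total current in the first direction is $\partial_\phi H$, and the operator of charge transport is
\begin{equation}\label{T}
T(t)=\int_0^tU(u)^*\,\partial_\phi H(u)\,U(u)\,du=\iu\,U(t)^*\partial_\phi U(t).
\end{equation}
The charge pumped in the $n$th cycle, per unit cross section and averaged over the position of the cut, is
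\begin{equation*}
\Delta Q_n=L^{-d}\big(T(n)-T(n-1)\big).
\end{equation*}

Section~\ref{sec:dress} provides a unitary $W(0)$ that does not depend on the random variables. The dressed fillings are the commuting operators
\begin{equation*}
\hat\nu_\beta=\frac{W(0)N_\beta(0)W(0)^*}{m_\beta L^d}.
\end{equation*}
With $\eta$ as in~(\ref{eta}), we shall see that
\begin{equation}\label{fillings}
\Big\|\hat\nu_\beta-\frac{N_\beta(0)}{m_\beta L^d}\Big\|\leq C\epsilon,\qquad
\|U(n)^*\hat\nu_\beta U(n)-\hat\nu_\beta\|\leq Cn\eta .
\end{equation}
If $v$ and $\partial_tP$ vanish to infinite order at $t=0$, then $W(0)=1$ and these are the bare fillings.

For a state $\rho$, let $\nu_\beta=\rho(\hat\nu_\beta)$, and define its entropy deficit by
\begin{equation*}
s(\rho)=m_-h(\nu_-)+m_+h(\nu_+)-L^{-d}\caS(\rho)\geq0,
\end{equation*}
where $h(\nu)=-\nu\log\nu-(1-\nu)\log(1-\nu)$. It vanishes for the quasi-steady state, which is the quasi-free state of Section~\ref{sec:pump} conjugated by $W(0)$.

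\begin{thm}\label{thm:A}
Let $\Xi=0$. For every state $\rho$ and every $n\geq1$,
\begin{equation*}
\big|\rho(\Delta Q_n)-(\nu_--\nu_+)\,\Ch\big|\leq C\big(s(\rho)+n\eta\big)^{1/2}+C\ep{-cL}.
\end{equation*}
\end{thm}

\begin{cor}\label{cor:typical}
Let $\Xi=0$ and $\delta\geq C((n\eta)^{1/2}+\ep{-cL})$. In any orthonormal basis of a joint eigenspace of $\hat\nu_\pm$, with eigenvalues $\nu_\pm$, the fraction of vectors $\psi$ such that
\begin{equation*}
|\langle\psi,\Delta Q_n\psi\rangle-(\nu_--\nu_+)\,\Ch|>\delta
\end{equation*}
is at most $2(mL^d+1)^2\exp(-c\delta^2L^d)$.
\end{cor}

Exceptional states can exist. Take $P$ constant, so that $\Ch=0$, and $V=\dG(\sin k_1)$. If the modes of the lower band with $\cos k_1>0$ are filled, a current flows forever. The random pulses remove all such exceptions.

\begin{thm}\label{thm:B}
There is $\tau_0>0$, depending only on the constants of Assumption~\ref{ass:drive}, on $d,m,p_0$ and on $P_-(0)$, with the following property. Let Assumption~\ref{ass:pulse} hold with $\tau\leq\tau_0$, let $n\geq1$, and set
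\begin{equation*}
\mathcal R=\lambda^{-1}n^{-\gamma}+n\eta+\ep{-cL},\qquad \gamma=\frac1{6d+12}.
\end{equation*}
\emph{(i)} With probability at least $1-\exp(-L^d)$,
\begin{equation*}
\Big\|\frac1n\sum_{j=1}^n\Delta Q_j-(\hat\nu_--\hat\nu_+)\,\Ch\Big\|\leq C\mathcal R .
\end{equation*}
\emph{(ii)} Let $b(t)$ be a continuous family, of period $1$, of self-adjoint translation invariant kernels with $|b(t;y,z)|\leq\ep{-2\zeta|y-z|}$. With probability at least $1-\exp(-L^d)$,
\begin{equation*}
\Big\|\frac1{nL^d}\int_0^nU^*\dG(b)U\,dt-\sum_\beta\hat\nu_\beta\int_0^1\frac{\tr(P_\beta b)}{L^d}\,dt\Big\|\leq C(\mathcal R+\epsilon).
\end{equation*}
\end{thm}

Part (ii) says that the time averaged occupation of each band is uniform in the crystal momentum. In part (i), the choice $\lambda=\eta^{\gamma/4}$, $n=\lceil\eta^{-1/2}\rceil$ makes both the pulses and the error smaller than any power of $\epsilon$, up to the finite size term. We have not optimized $\gamma$.

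These are norm estimates, so the initial state may be chosen after the pulses. One may also repeat a good sequence of $n$ pulses periodically. The result is a closed, time-periodic system. By~(\ref{fillings}), every initial state of it carries the universal current during the $j$th repetition, up to an error $C(\mathcal R+jn\eta)$.

\section{Dressed bands and proofs}

\subsection{Potentials}

We use the overcomplete band fields
\begin{equation*}
c^*_{y,\beta}(t)=\sum_zP_\beta(t;z,y)\,a_z^*,\qquad a_y=c_{y,-}+c_{y,+},
\end{equation*}
in which the flux is inserted by~(\ref{flux}). Their norm is at most $1$.

A \emph{word} $\mu$ is a finite sequence of letters $c^*_{y,\beta}$, $c_{y,\beta}$ and $\xi_y$, with equal and non-zero numbers of creation and annihilation letters. The letter $\xi_y$ stands for the number $\xi_{y,n}$ of the current cycle. We write $|\mu|$ for the length of the word, $\diam\mu$ for the diameter of its set of sites, and $\#_x\mu$ for the number of its letters in the cell $x$. As an operator, a word satisfies $[N_+,\mu]=q(\mu)\mu$, where $q(\mu)$ is the number of letters $c^*_{\cdot,+}$ minus the number of letters $c_{\cdot,+}$. It is \emph{neutral} if $q(\mu)=0$, and then it commutes with both $N_\pm$.

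A \emph{potential} $A$ is a countable family of terms $A_\mu(t)\,\mu$ that is invariant under $L\bbZ^d$. The coefficients have period $1$ and depend neither on $\phi$ nor on $\xi$. Those of words containing a letter $\xi_y$ vanish outside the pulses. Equal words are never collected, and the sum of two potentials is the union of their terms. A potential represents, for every $\phi$, the operator $\sum'A_\mu(t)\mu$, which we also call $A$. We denote by $A^{\mathrm n}$ and $A^{\mathrm o}$ its neutral terms and its other terms.

For $0\leq\kappa\leq1$, let
\begin{equation*}
|g|_\kappa=\sum_{j\geq0}\frac{(\theta\kappa)^{\alpha j}}{j!^\alpha}\sup_t|g^{(j)}(t)|,\qquad
\tn A_\kappa=\sup_x\sum_\mu\#_x\mu\;|A_\mu|_\kappa\,\Theta^{|\mu|}\ep{\kappa(|\mu|+\zeta\diam\mu)} .
\end{equation*}
The first is the Gevrey norm of~\cite{MS}. It is submultiplicative by Leibniz' rule, and $|g'|_\kappa\leq(\theta\delta)^{-\alpha}|g|_{\kappa+\delta}$ because $(j+1)\kappa^j\delta\leq(\kappa+\delta)^{j+1}$. We fix $\Theta\geq10$ larger than $\sup\sum_z|P_\beta(t;y,z)|\ep{\zeta|y-z|}$. We then fix $\theta$ so small that $|1/\Delta|_1$, $\tn V_1$, $\tn\Xi_1$, $\tn K_1$ and
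\begin{equation}\label{Pnorm}
\sup_{y,\beta}\sum_z(1+|y-z|)\,\ep{\zeta|y-z|}\big(|P_\beta(y,z)|_1+|\partial_tP_\beta(y,z)|_1\big)
\end{equation}
are at most $C$.

The fixed-time norm $\tn{A(t)}_\kappa$ is defined with $|A_\mu(t)|$ in place of $|A_\mu|_\kappa$. A potential with continuous coefficients is \emph{bounded} if $\sup_t\tn{A(t)}_\kappa\leq C$ for a fixed $\kappa>0$. Note that $\|A(t)\|\leq\sum'|\mu||A_\mu(t)|\leq L^d\tn{A(t)}_0$.

\begin{lemma}\label{lem:calc}
Let $A,B$ be potentials and $0\leq\kappa<\kappa+\delta\leq1$. The operators $[A,B]$, $\partial_tA$ and $\partial_\phi A$ are represented, for all $\phi$ at once, by potentials such that
\begin{gather*}
\tn{[A,B]}_\kappa\leq C\delta^{-1}\tn A_{\kappa+\delta}\tn B_{\kappa+\delta},\\
\tn{\partial_tA}_\kappa\leq C\delta^{-\alpha}\tn A_{\kappa+\delta},\qquad
\tn{\partial_\phi A}_\kappa\leq C\delta^{-2}\tn A_{\kappa+\delta}.
\end{gather*}
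The first and last bounds also hold for the fixed-time norms, with constants independent of $\tau$.
\end{lemma}

\begin{proof}
The commutator $[\mu,\mu']$ is a sum over the choices of one fermionic letter in each word. Each summand is, up to a sign, the anticommutator of these two letters times a word $\mu''$ made of the other letters. The non-zero anticommutators are
\begin{equation*}
\{c_{y,\beta},c^*_{z,\beta}\}=\sum_{z'\in z+L\bbZ^d}P_\beta(y,z')\,\ep{\iu\phi(X(z')-X(z))}.
\end{equation*}
The phase is absorbed by translating the remaining letters of the word containing $z$ by $z'-z$. Hence $[A,B]$ is represented by the terms $\pm A_\mu B_{\mu'}P_\beta(y,z)\,\mu''$, formed on $\bbZ^d$. We have $|\mu''|\leq|\mu|+|\mu'|$ and
\begin{equation*}
\diam\mu''\leq\diam\mu+\diam\mu'+|y-z|,\qquad\#_x\mu''\leq\#_x\mu+\#_x\mu' .
\end{equation*}
In the contribution of $\#_x\mu$, fix $\mu$ and its chosen letter. By~(\ref{Pnorm}), the sum over $\mu'$ and its chosen letter is at most $C\tn B_\kappa$. The choice of the letter in $\mu$ costs a factor $|\mu|\leq\delta^{-1}\ep{\delta|\mu|}$. The contribution of $\#_x\mu'$ is symmetric.

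The derivatives act on letters by
\begin{align*}
\partial_tc^*_{y,\beta}&=\sum_z\partial_tP_\beta(z,y)\,(c^*_{z,-}+c^*_{z,+}),\\
\partial_\phi c^*_{y,\beta}&=-\iu\sum_zX(z)P_\beta(z,y)\,(c^*_{z,-}+c^*_{z,+}).
\end{align*}
Since a word conserves the total charge, $X(z)$ may be replaced by $X(z)-X(y_0)$, where $y_0$ is its first site. Moving one letter costs $C|\mu|$ in the first case and $C|\mu|(1+\diam\mu)$ in the second, again by~(\ref{Pnorm}). The time derivative of a coefficient costs $C\delta^{-\alpha}$.
\end{proof}

\subsection{Dressing the band populations}\label{sec:dress}

Write $H=H_\parallel+R_0$ with $R_0=V+\Xi-K$.

\begin{prop}\label{prop:dress}
There are unitaries $W(t)$, a neutral potential $D=R_0^{\mathrm n}+D'$ and a potential $R$ such that, for all $\phi$,
\begin{equation}\label{normal}
W^*HW-\iu W^*\partial_tW=H_\parallel+D+R,\qquad \tn{D'}_{1/2}\leq C\epsilon,\qquad\tn R_{1/2}\leq\eta^2 .
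\end{equation}
The operators $D$ and $R$ are self-adjoint, and $W(n)=W(0)$ is independent of $\xi$. Moreover, $\iu W^*\partial_\phi W$ is a bounded potential, and $\|W^*AW-A\|\leq C\epsilon L^d\tn{A(t)}_{1/2}$ for every potential $A$.
\end{prop}

\begin{proof}
Suppose that the Hamiltonian has been brought to the form $H_\parallel+D_j+R_j$, with $D_j$ neutral, both terms self-adjoint, and $\tn{D_j}_\kappa+\tn{R_j}_\kappa\leq2\tn{R_0}_1$. Initially $D_0=0$. Let
\begin{equation*}
S_j=\sum_{q(\mu)\neq0}\frac{\iu\epsilon}{q(\mu)\Delta}\,(R_j)_\mu\,\mu,\qquad\text{so that}\qquad\iu[\epsilon^{-1}\Delta N_+,S_j]=-R_j^{\mathrm o}.
\end{equation*}
The operator $R_j^{\mathrm n}$ is the average of $R_j$ under the flow of $N_+$, and $S_j$ is the unique solution of the last equation with zero average. Both are therefore self-adjoint. Also $\tn{S_j}_\kappa\leq C\epsilon\tn{R_j}_\kappa$.

Put $\mathcal L_j=\iu[\,\cdot\,,S_j]$ and $Z_j=\mathcal L_j(K+D_j+R_j)+\partial_tS_j$. The time-dependent transformation $\ep{\iu S_j}$ produces $H_\parallel+D_{j+1}+R_{j+1}$, where
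\begin{equation*}
D_{j+1}=D_j+R_j^{\mathrm n},\qquad R_{j+1}=Z_j+\sum_{l\geq1}\frac{\mathcal L_j^{\,l}(Z_j-R_j^{\mathrm o})}{(l+1)!}.
\end{equation*}
Lemma~\ref{lem:calc} gives $\tn{Z_j}_{\kappa-\delta}\leq C\epsilon\delta^{-\alpha}\tn{R_j}_\kappa$. Applied $l$ times with the loss $\delta/l$, it also gives
\begin{equation}\label{Lie}
\tn{\mathcal L_{j_1}\cdots\mathcal L_{j_l}A}_{\kappa-\delta}\leq l!\,(C/\delta)^l\,\tn A_\kappa\prod_{i=1}^l\tn{S_{j_i}}_\kappa .
\end{equation}
Hence there is a constant $C_1$ such that
\begin{equation*}
\tn{R_{j+1}}_{\kappa-2\delta}\leq C_1\epsilon\delta^{-\alpha}\tn{R_j}_\kappa\qquad\text{whenever }C_1\epsilon\delta^{-\alpha}\leq1/2 .
\end{equation*}
The remainders decrease geometrically, so the bound assumed on $D_j$ and $R_j$ persists.

Start at $\kappa=1$. Make one step with $\delta=1/8$, and then $\lfloor1/(8\delta)\rfloor$ steps with $\delta=(2C_1\epsilon)^{1/\alpha}$. We end at some $\kappa\geq1/2$, and $\tn{R_j}_{1/2}\leq C\epsilon2^{-j}$ for $j\geq1$. This proves~(\ref{normal}) with $W=\ep{\iu S_0}\ep{\iu S_1}\cdots$, for a suitable $c$ in~(\ref{eta}). The claim about $W(n)$ holds because the coefficients are periodic and the pulses vanish near integer times.

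Finally, $\sum_j\tn{S_j}_{1/2}\leq C\epsilon$. Expand a conjugation by $W$, or by a part of the product defining it, in the $\mathcal L_j$. By~(\ref{Lie}), which also holds at fixed time, the terms of total order $l$ are bounded by $(C\epsilon)^l$ as maps between two fixed values of $\kappa$. This gives the bound on $W^*AW-A$. By Duhamel's formula, $\iu W^*\partial_\phi W$ is a sum over $j$ of averages of such conjugates of $-\partial_\phi S_j$, so it is a bounded potential.
\end{proof}

Let $U_R$ and $U_D$ be the propagators of $H_\parallel+D+R$ and of $H_\parallel+D$. Then
\begin{equation}\label{factor}
U(t)=W(t)U_R(t)W(0)^* .
\end{equation}
By~(\ref{Hpar}), the time derivative of $U_R^*N_\beta U_R$ is $\iu U_R^*[R,N_\beta]U_R$. Since $|q(\mu)|\leq|\mu|$,
\begin{equation}\label{drift}
\|U_R(t)^*N_\beta(t)U_R(t)-N_\beta(0)\|\leq t\eta^2L^d .
\end{equation}
Together with the proposition, this proves~(\ref{fillings}). If all coefficients of $R_0$ vanish to infinite order at $t=0$, so do those of every $R_j$ and $S_j$, and then $W(0)=1$.

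\subsection{Charge transport}

Let $K'=\dG(\iu[\partial_{k_1}P,P])$ be the generator of parallel transport in the flux, and set
\begin{equation*}
\nabla=\partial_\phi+\iu[K',\,\cdot\,],\qquad\Pi=\iu W^*\partial_\phi W+K' .
\end{equation*}
Then $\Pi$ and $\nabla D$ are bounded potentials, and $\|\nabla R\|\leq C\eta^2L^d$.

\begin{lemma}\label{lem:identity}
For all $t\geq0$,
\begin{equation*}
W(0)^*T(t)W(0)=\Big[U_R^*\,\Pi\,U_R\Big]_0^t+\int_0^tU_R^*\big(\dG(\Omega)+\nabla D+\nabla R\big)U_R\,du .
\end{equation*}
\end{lemma}

\begin{proof}
The transport $\mathcal T[U]=\iu U^*\partial_\phi U$ is additive, in the sense that $\mathcal T[U_1U_2]=U_2^*\mathcal T[U_1]U_2+\mathcal T[U_2]$. With $H_R=H_\parallel+D+R$, equations~(\ref{T}) and~(\ref{factor}) yield
\begin{equation*}
W(0)^*T(t)W(0)=\Big[U_R^*\,\mathcal T[W]\,U_R\Big]_0^t+\int_0^tU_R^*\,\partial_\phi H_R\,U_R\,du .
\end{equation*}
Write $\partial_\phi H_R=(\nabla H_R-\partial_tK')+(\partial_tK'+\iu[H_R,K'])$. The second bracket integrates to the boundary term containing $K'$. In the first one, $\nabla N_+=0$. It remains to compute $\partial_\phi K-\partial_tK'+\iu[K',K]$. Let $\dot P=\partial_tP$ and $P'=\partial_{k_1}P$. The first two terms give $\dG(2\iu[\dot P,P'])$. Both $\dot P$ and $P'$ anticommute with $2P-1$, and $[\dot P,P]=\dot P(2P-1)$, and similarly for $P'$. So the third term is $\dG(-\iu[\dot P,P'])$, and the sum is $\dG(\Omega)$.
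\end{proof}

We now introduce the functional that takes the place of the index. For a state $\sigma$, let $\se_\sigma(A)=\Tr|[\sigma,A]|$. This seminorm satisfies
\begin{equation}\label{Leibniz}
\se_\sigma(AB)\leq\se_\sigma(A)\|B\|+\|A\|\se_\sigma(B),\qquad|\sigma([A,B])|\leq\se_\sigma(A)\|B\| .
\end{equation}
We define
\begin{equation*}
G^\beta_{yz}=c^*_{y,\beta}c_{z,\beta},\qquad\caE_t(\sigma)=\sum_\beta\ \sideset{}{'}\sum_{|y-z|\leq1}\se_\sigma\big(G^\beta_{yz}(t)\big).
\end{equation*}
Clearly $\caE_t(\sigma)\leq CL^d$, and $\caE_t(\sigma)=0$ if $\sigma$ is a function of $N_-(t)$ and $N_+(t)$. In terms of the torus kernel $p_\beta(y,z)=\langle\delta_y,P_\beta\delta_z\rangle$, the anticommutation relations give
\begin{equation}\label{three}
[G^\beta_{yu},c^*_{u,\beta}c_{z,\beta'}]=p_\beta(u,u)\,c^*_{y,\beta}c_{z,\beta'}-\delta_{\beta\beta'}\,p_\beta(z,y)\,G^\beta_{uu}.
\end{equation}
For a translation invariant kernel $b$, we abbreviate
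\begin{equation*}
\dG^\circ(b)=\dG(b)-\sum_\beta\frac{\tr(P_\beta b)}{m_\beta L^d}N_\beta .
\end{equation*}

\begin{lemma}\label{lem:Bloch}
The following hold for every state $\sigma$ and every time $t$.
\begin{itemize}
\item[(i)] If $A$ is a neutral potential and $\kappa>0$, then
$\sum'|A_\mu(t)|\,\se_\sigma(\mu)\leq C_\kappa\tn{A(t)}_\kappa\,\caE_t(\sigma)$, with $C_\kappa$ independent of $\tau$.
\item[(ii)] If $b$ is translation invariant and $\sup_y\sum_z|b(y,z)|\leq C$, then $|\sigma(\dG^\circ(b))|\leq C\caE_t(\sigma)$.
\item[(iii)] For $1\leq r\leq L/5$, we have $|\sigma(\nabla D)|\leq C\big(r^{d+1}\caE_t(\sigma)+L^d\ep{-cr}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The diagonal entries of $p_\beta$ in one cell add up to $m_\beta\geq1$. For each $\beta$ we may thus distinguish an orbital whose sites $u$ all have $p_\beta(u,u)\geq1/m$.

(i) Let $g(r)$ be the maximum of $\sum_{x\in\Lambda}\se_\sigma(G^\beta_{y+x,z+x})$ over $\beta$ and $|y-z|\leq r$. Use~(\ref{three}) with $\beta'=\beta$ and a distinguished site $u$ halfway between $y$ and $z$. By~(\ref{Leibniz}), $g(2r)\leq5m\,g(r)$ for integers $r\geq1$. Hence $g(r)\leq C(1+r)^C\caE_t(\sigma)$. Lemma~\ref{lem:words} in the appendix bounds $\se_\sigma(\mu)$ by $10^{|\mu|}$ times the largest $\se_\sigma(G^\beta_{yz})$ with $y,z$ sites of $\mu$. As $\Theta\geq10$,
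\begin{equation*}
\sideset{}{'}\sum_\mu|A_\mu(t)|\,\se_\sigma(\mu)\leq\tn{A(t)}_\kappa\sum_\beta\sideset{}{'}\sum_{y,z}\ep{-\kappa\zeta|y-z|}\se_\sigma(G^\beta_{yz}),
\end{equation*}
and the polynomial bound on $g$ gives the claim.

(ii) Let $u$ be the distinguished site of the cell $x$ and $w_\beta(x)=\sigma(G^\beta_{uu})/p_\beta(u,u)$. For $y$ in that cell and any $z$, (\ref{three}) implies
\begin{equation*}
\big|\sigma(c^*_{y,\beta}c_{z,\beta'})-\delta_{\beta\beta'}\,p_\beta(z,y)\,w_\beta(x)\big|\leq m\,\se_\sigma(G^\beta_{yu}).
\end{equation*}
Multiply by $b(y,z)$ and sum. If $\bar w_\beta$ is the spatial average of $w_\beta$, translation invariance gives $\sigma(\dG(b))=\sum_\beta\bar w_\beta\tr(P_\beta b)+\mathcal O(\caE_t(\sigma))$. The special case $b=P_\beta$ reads $\sigma(N_\beta)=\bar w_\beta m_\beta L^d+\mathcal O(\caE_t(\sigma))$. Eliminating $\bar w_\beta$ proves~(ii).

(iii) From the definition of $K'$,
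\begin{equation*}
\nabla c^*_{y,\beta}=-\iu\sum_zX(z)P_\beta(z,y)\,c^*_{z,\beta}.
\end{equation*}
In a word $\mu$ with first site $y_0$, we may again replace $X(z)$ by $X(z)-X(y_0)$. Thus $\|\nabla\mu\|\leq C|\mu|(1+\diam\mu)$, and the terms of $D$ with $\diam\mu>r$ contribute at most $CL^d\ep{-cr}$.

Now let $\diam\mu\leq r$. Let $\chi$ be the function on the torus that equals $X(z)-X(y_0)$ for $|z-y_0|\leq2r$ and vanishes elsewhere, and put $Y=\dG(P_-\chi P_-+P_+\chi P_+)$. Then $\|Y\|\leq2\tr|\chi|\leq Cr^{d+1}$ and
\begin{equation*}
\iu[c^*_{y,\beta},Y]=-\iu\sum_z\chi(z)P_\beta(z,y)\,c^*_{z,\beta}.
\end{equation*}
For the letters of $\mu$, the two formulas differ only where $|z-y|>r$. Hence $\|\nabla\mu-\iu[\mu,Y]\|\leq C|\mu|\ep{-cr}$, and by~(\ref{Leibniz}),
\begin{equation*}
|\sigma(\nabla\mu)|\leq Cr^{d+1}\se_\sigma(\mu)+C|\mu|\ep{-cr}.
\end{equation*}
Sum over the terms of $D$ and apply (i).
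\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\sigma_t=U_R(t)W(0)^*\rho\,W(0)U_R(t)^*$. Put $\nu'_\beta=(1-2\eta)\nu_\beta+\eta$, and let
\begin{equation}\label{omega}
\omega_t=\prod_\beta(\nu'_\beta)^{N_\beta(t)}(1-\nu'_\beta)^{m_\beta L^d-N_\beta(t)}
\end{equation}
be the quasi-free state with covariance $\sum_\beta\nu'_\beta P_\beta(t)$. Since $\nu'_\beta\geq(1-2\eta)\nu_\beta$ and $1-\nu'_\beta\geq(1-2\eta)(1-\nu_\beta)$, we have $\caS(\sigma_0|\omega_0)\leq L^d(s(\rho)+C\eta)$. The entropy of $\sigma_t$ is constant. The operator $\log\omega_t$ is affine in $N_\pm(t)$, with slopes at most $\log(1/\eta)$ in modulus. So~(\ref{drift}) implies
\begin{equation*}
\caS(\sigma_t|\omega_t)\leq L^d\big(s(\rho)+Cn\eta\big)\qquad(0\leq t\leq n).
\end{equation*}
By Lemma~\ref{lem:identity},
\begin{equation*}
L^d\rho(\Delta Q_n)=\Big[\sigma_t(\Pi(t))\Big]_{n-1}^n+\int_{n-1}^n\sigma_t\big(\dG(\Omega)+\nabla D\big)\,dt+\mathcal O(\eta^2L^d).
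\end{equation*}
Lemma~\ref{lem:Marton} in the appendix lets us replace $\sigma_t$ by $\omega_t$, at a cost $CL^d(s(\rho)+n\eta)^{1/2}$. After this replacement the boundary terms cancel by periodicity. Since $\caE_t(\omega_t)=0$, Lemma~\ref{lem:Bloch}(iii) with $r=L/5$ bounds $|\omega_t(\nabla D)|$ by $CL^d\ep{-cL}$. Finally $\omega_t(\dG(\Omega))=\sum_\beta\nu'_\beta\tr(P_\beta\Omega)$, and~(\ref{Riemann}) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
Let $\rho$ be the uniform mixture of the basis vectors whose deviation is larger than $\delta$, if there are any. The theorem forces $s(\rho)\geq c\delta^2$. Their number $\ep{\caS(\rho)}$ is therefore at most $\exp(L^d\sum_\beta m_\beta h(\nu_\beta)-c\delta^2L^d)$. The same holds for deviations below $-\delta$. The dimension of the eigenspace is a product of two binomial coefficients, and it is at least $(mL^d+1)^{-2}\exp(L^d\sum_\beta m_\beta h(\nu_\beta))$.
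\end{proof}

\subsection{Relaxation}

From now on, Assumption~\ref{ass:pulse} holds. To leading order, the pulses act through the neutral parts $g_y=G^-_{yy}+G^+_{yy}$ of the densities $a_y^*a_y$. We first check that these control $\caE$. We write $C_0$ for constants that are independent of $\tau$ and $f$.

\begin{lemma}\label{lem:mix}
At integer times $n$, every state satisfies $\caE_n(\sigma)\leq C_0\sum'_y\se_\sigma(g_y(n))$.
\end{lemma}

\begin{proof}
By~(\ref{Leibniz}), it suffices to write each $G^\beta_{yz}$ with $|y-z|\leq1$ as a polynomial in nearby $g_u$, with bounded degree and coefficients. Up to translations there are finitely many such pairs. For each of them, fix a connecting path in the graph of Assumption~\ref{ass:pulse}. Only finitely many entries of $p_\beta$ will be used, and they converge to those of $P_\beta(0)$ as $L\to\infty$.

No site is isolated, so $p=p_-(y,y)$ stays away from $0$ and $1$, and also from $1/2$. The operators $G^-_{yy}$ and $G^+_{yy}$ commute, with spectra $\{0,p\}$ and $\{0,1-p\}$. The four possible sums are distinct. Hence both operators are cubic polynomials in $g_y$.

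Fix $\beta$ and omit it. For an edge $\{y,z\}$, let $w=p_\beta(y,z)\neq0$ and $p'=p_\beta(y,y)$. A direct computation gives
\begin{equation*}
2p'w\,G_{yz}=[G_{yy},[G_{yy},G_{zz}]]+p'[G_{yy},G_{zz}]+2|w|^2G_{yy}.
\end{equation*}
Finally, (\ref{three}) expresses $G_{yz}$ through $G_{yu}$, $G_{uz}$ and $G_{uu}$, which lets us move along a path.
\end{proof}

Next we follow $\caE$ along the auxiliary evolution $U_D$. Let $\mathcal D=\partial_t+\iu[H_\parallel+D,\,\cdot\,]$. We have $[N_+,G^\beta_{yz}]=0$ and
\begin{equation*}
\partial_tc^*_{y,\beta}+\iu[K,c^*_{y,\beta}]=\iu\sum_z\mathsf k(z,y)\,c^*_{z,\beta}.
\end{equation*}
Since $0\leq f\leq1$, we also have $\tn{D(t)}_{1/2}\leq C_0$ once $\epsilon$ is small. By Lemma~\ref{lem:calc}, the terms of all the $\mathcal DG^\beta_{yz}$ with $|y-z|\leq1$ together form a neutral potential whose fixed-time norm at $\kappa=1/4$ is at most $C_0$. Lemma~\ref{lem:Bloch}(i) yields
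\begin{equation}\label{speed}
\sum_\beta\ \sideset{}{'}\sum_{|y-z|\leq1}\se_\sigma(\mathcal DG^\beta_{yz})\leq C_0\,\caE_t(\sigma).
\end{equation}
If $\sigma_t=U_D(t,t')\sigma_{t'}U_D(t,t')^*$, then $\se_{\sigma_t}(A)=\se_{\sigma_{t'}}(U_D(t,t')^*AU_D(t,t'))$. Gr\"onwall's inequality now gives, for all values of the $\xi_{y,n}$,
\begin{equation}\label{Gronwall}
\caE_t(\sigma_t)\leq\ep{C_0|t-t'|}\caE_{t'}(\sigma_{t'}).
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $\tau\leq\tau_0$. For a non-random state $\sigma$, let $\sigma_\xi=U_D(n,n-1)\,\sigma\,U_D(n,n-1)^*$ and $\bar\sigma=\bbE\sigma_\xi$. Then
\begin{equation*}
\caE_n(\bar\sigma)\leq C\lambda^{-1}L^{d/2}\big(\caS(\bar\sigma)-\caS(\sigma)\big)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
By continuity we may assume that $\sigma$ is invertible. Write $\xi_y=\xi_{y,n}$. Duhamel's formula gives $\partial_{\xi_y}\sigma_\xi=-\iu[F_y,\sigma_\xi]$, where
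\begin{equation*}
F_y=\int_{n-\tau}^nU_D(n,t)\Big(f\Big(\frac{n-t}\tau\Big)g_y(t)+\partial_{\xi_y}D'(t)\Big)U_D(n,t)^*\,dt .
\end{equation*}

We first compare $F_y$ with $\tau\bar fg_y(n)$, where $\bar f=\int f$. Evolve $\bar\sigma$ backwards from time $n$. By~(\ref{speed}) and~(\ref{Gronwall}),
\begin{equation*}
\sideset{}{'}\sum_y\se_{\bar\sigma}\big(U_D(n,t)g_y(t)U_D(n,t)^*-g_y(n)\big)\leq C_0\tau\,\caE_n(\bar\sigma)\qquad(n-\tau\leq t\leq n).
\end{equation*}
The terms of all the $\partial_{\xi_y}D'$ form a neutral potential of norm at most $C\epsilon$ at $\kappa=1/4$. With Lemma~\ref{lem:Bloch}(i) and~(\ref{Gronwall}), we obtain for every $\xi$
\begin{equation*}
\sideset{}{'}\sum_y\se_{\bar\sigma}\big(F_y-\tau\bar fg_y(n)\big)\leq\tau\bar f\,(C_0\tau+C\epsilon)\,\caE_n(\bar\sigma).
\end{equation*}
Let $w(u)=\frac32(1-u^2/\lambda^2)$, so that $\bbE w(\xi_y)=1$, and put $\bar F_y=\bbE[w(\xi_y)F_y]$. The last bound holds for $\bar F_y$ with an extra factor $3/2$. Choose first $\tau_0$ and then $\epsilon$ small. Lemma~\ref{lem:mix} then allows us to absorb the error, and
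\begin{equation}\label{absorb}
\caE_n(\bar\sigma)\leq C\sideset{}{'}\sum_y\se_{\bar\sigma}(\bar F_y).
\end{equation}

To bound the right side, let $O_y$ be the sign of the self-adjoint operator $\iu[\bar\sigma,\bar F_y]$, and set
\begin{equation*}
Z(\xi)=\sideset{}{'}\sum_y\big(w(\xi_y)\,\iu[F_y,O_y]+w'(\xi_y)\,O_y\big).
\end{equation*}
On the one hand, $\bbE w'(\xi_y)=0$, so $\bar\sigma(\bbE Z)=\sum'_y\se_{\bar\sigma}(\bar F_y)$. On the other hand, $\sigma_\xi(Z)=\sum'_y\partial_{\xi_y}\big(w(\xi_y)\sigma_\xi(O_y)\big)$, which has mean zero because $w(\pm\lambda)=0$. Therefore
\begin{equation}\label{ibp}
\sideset{}{'}\sum_y\se_{\bar\sigma}(\bar F_y)=\bbE\,\sigma_\xi(\bbE Z-Z).
\end{equation}

A change of a single variable $\xi_z$ changes $Z$ by at most $C/\lambda$ in norm. This is clear for the factors $w(\xi_z)$ and $w'(\xi_z)$, since $\|F_z\|\leq C$. The explicit dependence of the $\partial_{\xi_y}D$ on $\xi_z$, summed over $y$, contributes at most $C\sum_\mu\#_x\mu\,|\mu||D_\mu|\leq C$, where $x$ is the cell of $z$. The dependence through $U_D$, summed over $y$, contributes at most $C$ by Lemma~\ref{lem:LR}, because only the terms of $D$ containing $\xi_z$ change.

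Revealing the variables one at a time, we write $\bbE Z-Z$ as a sum of $mL^d$ martingale differences of norm at most $C/\lambda$. For $u>0$, the Gibbs variational principle, Jensen's inequality and Lemma~\ref{lem:mart} give
\begin{align*}
u\,\bbE\,\sigma_\xi(\bbE Z-Z)&\leq\bbE\,\caS(\sigma_\xi|\bar\sigma)+\log\bbE\Tr\ep{\log\bar\sigma+u(\bbE Z-Z)}\\
&\leq\caS(\bar\sigma)-\caS(\sigma)+Cu^2\lambda^{-2}L^d .
\end{align*}
Here we used $\caS(\sigma_\xi)=\caS(\sigma)$. Optimize over $u$, and combine with~(\ref{absorb}) and~(\ref{ibp}).
\end{proof}

\begin{lemma}\label{lem:average}
Let $\tau\leq\tau_0$. Let $B$ be a self-adjoint bounded potential such that
\begin{equation}\label{negligible}
|\sigma(B(t))|\leq C\big(r^{d+1}\caE_t(\sigma)+L^d\ep{-cr}\big)
\end{equation}
for all $\sigma$, $t$, $\xi$ and $1\leq r\leq L/5$. Then, with probability at least $1-\exp(-L^d)$,
\begin{equation*}
\Big\|\int_0^nU_R^*BU_R\,dt\Big\|\leq CnL^d\,\mathcal R .
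\end{equation*}
\end{lemma}

\begin{proof}
Divide time into blocks of $\ell=\lfloor n^{1/(2d+4)}\rfloor$ cycles, and let
\begin{equation*}
Y_j=\int_{j\ell}^{(j+1)\ell}U_R(t,j\ell)^*B(t)\,U_R(t,j\ell)\,dt .
\end{equation*}
These operators are independent and identically distributed. Up to an incomplete block, of norm at most $C\ell L^d$, the integral in question is $\sum_jU_R(j\ell)^*Y_jU_R(j\ell)$.

We begin with the mean of $Y_0$. Let $Y^D$ be defined like $Y_0$, with $U_D$ in place of $U_R$. Lemma~\ref{lem:LR} gives $\|Y_0-Y^D\|\leq C\eta^2L^d\ell^{d+2}$. Take any state $\sigma$ and let $\bar\sigma_i=\bbE\,U_D(i)\sigma U_D(i)^*$. The cycles are independent, so Lemma~\ref{lem:entropy} applies to each pair $\bar\sigma_{i-1},\bar\sigma_i$. The entropy increments add up to at most $mL^d\log2$. By the Cauchy--Schwarz inequality, and the trivial bound for $i=0$,
\begin{equation*}
\sum_{i=0}^{\ell-1}\caE_i(\bar\sigma_i)\leq C\lambda^{-1}L^d\ell^{1/2}.
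\end{equation*}
For $i<t\leq i+1$, both $B(t)$ and $U_D(t,i)$ are independent of the first $i$ pulses. We average over those pulses first, and then apply~(\ref{negligible}) and~(\ref{Gronwall}) to $U_D(t,i)\bar\sigma_iU_D(t,i)^*$. This gives
\begin{equation*}
|\sigma(\bbE Y^D)|\leq CL^d\big(\lambda^{-1}r^{d+1}\ell^{1/2}+\ell\,\ep{-cr}\big).
\end{equation*}
Choose $r=\min\{L/5,\,1+c^{-1}\log\ell\}$. Since $\sigma$ was arbitrary,
\begin{equation}\label{mean}
\|\bbE Y_j\|\leq C\ell L^d\big(\lambda^{-1}\ell^{-1/3}+\ep{-cL}+\eta^2\ell^{d+1}\big)\leq C\ell L^d\,\mathcal R .
\end{equation}

It remains to bound $\mathcal M=\sum_jU_R(j\ell)^*(Y_j-\bbE Y_j)U_R(j\ell)$. Reveal the pulses block by block, and within a block site by site. By Lemma~\ref{lem:LR}, changing all the variables of one site in block $j$ changes $Y_j$ by at most $C\ell^{d+2}$. The unitary $U_R(j\ell)$ depends only on earlier blocks. Thus $\mathcal M$ is a sum of at most $mL^dn/\ell$ martingale differences, each of norm at most $C\ell^{d+2}$. The Fock space has dimension $2^{mL^d}$. By Lemma~\ref{lem:mart}, with probability at least $1-\exp(-L^d)$,
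\begin{equation*}
\|\mathcal M\|\leq CL^dn^{1/2}\ell^{d+3/2}\leq CnL^d\ell^{-1/2}.
\end{equation*}
Together with~(\ref{mean}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:Bloch}, the potential $B=\dG^\circ(\Omega)+\nabla D$ satisfies~(\ref{negligible}). In Lemma~\ref{lem:identity} at $t=n$, the boundary term has norm at most $CL^d$, and $\nabla R$ contributes at most $Cn\eta^2L^d$. On the event of Lemma~\ref{lem:average}, we conclude that
\begin{equation*}
W(0)^*T(n)W(0)=\sum_\beta\int_0^n\frac{\tr(P_\beta\Omega)}{m_\beta L^d}\,U_R^*N_\beta U_R\,dt+\mathcal O(nL^d\mathcal R).
\end{equation*}
By~(\ref{drift}), we may replace $U_R^*N_\beta U_R$ by $N_\beta(0)$ within the same error. Then~(\ref{Riemann}) gives~(i).

For (ii), insert~(\ref{factor}) and use $\|W^*\dG(b)W-\dG(b)\|\leq C\epsilon L^d$. Apply Lemma~\ref{lem:average} to $B=\dG^\circ(b)$, and conclude with~(\ref{drift}) in the same way.
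\end{proof}

\section{Appendix}

\subsection{On neutral words}

A neutral word is a polynomial in the $G^\beta_{yz}$. The band fields are not orthogonal, however, and reordering them directly produces factorially many terms. The following argument avoids this.

\begin{lemma}\label{lem:words}
Let $\mu$ be a neutral word, and let $E$ be the maximum of $\se_\sigma(G^\beta_{yz})$ over $\beta$ and the sites $y,z$ of $\mu$. Then $\se_\sigma(\mu)\leq10^{|\mu|}E$.
\end{lemma}

\begin{proof}
Fields of different bands anticommute, and $|\xi_y|\leq1$. So $\mu$ is a number of modulus at most one times a product of two neutral words, one for each band, of which one may be empty. Fix a band $\beta$. Call a vector $r$-admissible if its norm is at most one and it is a combination of the $P_\beta\delta_y$, with $y$ a site of $\mu$, whose coefficients have $\ell^1$ norm at most $r$. We claim that a product $w$, in any order, of $l$ creation and $l$ annihilation operators of $r$-admissible vectors satisfies
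\begin{equation*}
\se_\sigma(w)\leq b_l\,r^2E,\qquad b_0=0,\quad b_l=17(1+4b_{l-1}).
\end{equation*}
Since $b_l\leq85^l$, the lemma follows from this and~(\ref{Leibniz}).

For $l\geq1$, we can write $w=w_1\pi w_2$, where $\pi$ is either $a^*(g)a(g')$ or $a(g')a^*(g)=\langle g',g\rangle-a^*(g)a(g')$. Let $n(e)=a^*(e)a(e)$. By polarization,
\begin{equation*}
a^*(g)a(g')=\sum_{j=0}^3\iu^jn(e_j),\qquad e_j=\tfrac12(g+\iu^jg'),
\end{equation*}
and each $e_j$ is $r$-admissible. The spectrum of $n(e_j)$ is $\{0,\|e_j\|^2\}$. Hence $n(e_j)=z_j(u_j-1)$, with $u_j=\ep{\iu n(e_j)}$ and $|z_j|\leq2$. So $\pi$ is a combination of $1$ and the four unitaries $u_j$, with coefficients of total modulus at most $17$.

Duhamel's formula gives $\se_\sigma(u_j)\leq\se_\sigma(n(e_j))\leq r^2E$. Moreover $w_1u_jw_2=u_j(u_j^*w_1u_j)w_2$. Conjugation by $u_j$ preserves the norm of each vector and adds to it $e_j$ times a number of modulus at most one. Thus $(u_j^*w_1u_j)w_2$ is a product of $2(l-1)$ fields of $2r$-admissible vectors, and the claim follows by induction.
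\end{proof}

\subsection{Entropy inequalities}

We shall use twice that a bounded potential is an exponentially decaying interaction in the usual sense. Indeed, expand each letter in the $a_z$, and collect the terms according to their set $\mathcal X$ of cells on the torus. By the choice of $\Theta$, the result is an even interaction $\Phi$ with
\begin{equation}\label{Phi}
\sup_x\sum_{\mathcal X\ni x}|\mathcal X|\,\|\Phi(\mathcal X)\|\,\ep{c\diam\mathcal X}\leq C .
\end{equation}
The next lemma is a form of Marton's transportation inequality. For product states of spins, see~\cite{DMTL}.

\begin{lemma}\label{lem:Marton}
Let $\omega_t$ be the state~(\ref{omega}) and $B$ a bounded potential. For every state $\sigma$,
\begin{equation*}
|\sigma(B(t))-\omega_t(B(t))|\leq CL^{d/2}\,\caS(\sigma|\omega_t)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Replacing $\sigma$ by its even part leaves the left side unchanged and does not increase the right side. Embed $\mathfrak h$ in $\mathfrak h\oplus\mathfrak h$ by $g\mapsto P_-g\oplus P_+g$. The quasi-free state $\hat\omega$ with covariance $\nu'_-\oplus\nu'_+$ is a product over the cells of the doubled lattice. This covariance commutes with the projection $P_-\oplus P_+$ onto the image of $\mathfrak h$, so that $\hat\omega=\omega_t\otimes\omega^\perp$ for an even state $\omega^\perp$. With $\hat\sigma=\sigma\otimes\omega^\perp$, we have $\caS(\hat\sigma|\hat\omega)=\caS(\sigma|\omega_t)$.

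The image of $B(t)$ satisfies~(\ref{Phi}) on the doubled lattice. It can therefore be written as $\sum_{x,r}B_{x,r}$, where $B_{x,r}$ is supported in the ball of radius $r$ around $x$ and $\|B_{x,r}\|\leq C\ep{-cr}$. Let $s_{x,r}$ be the relative entropy of the restrictions of $\hat\sigma$ and $\hat\omega$ to that ball. The entropy of even states is subadditive~\cite{AM} and $\hat\omega$ is a product. Hence the sum of the $s_{x,r}$ over disjoint balls is at most $\caS(\hat\sigma|\hat\omega)$. The balls of radius $r$ can be split into $(4r+1)^d$ families of disjoint ones. By the inequalities of Pinsker and Cauchy--Schwarz,
\begin{equation*}
\sum_x|(\hat\sigma-\hat\omega)(B_{x,r})|\leq C\ep{-cr}\sum_xs_{x,r}^{1/2}\leq C\ep{-cr}\big((4r+1)^dL^d\,\caS(\sigma|\omega_t)\big)^{1/2}.
\end{equation*}
Summing over $r$ proves the lemma.
\end{proof}

The following is the matrix Azuma inequality, with the argument of~\cite{Tropp}.

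\begin{lemma}\label{lem:mart}
Let $\mathcal M=\sum_i\mathcal M_i$ be a finite sum of self-adjoint martingale differences in dimension $\mathcal N$. Let $\|\mathcal M_i\|\leq c_i$ and $\Sigma=\sum_ic_i^2$. For every non-random self-adjoint $A$ and every $u>0$,
\begin{equation*}
\bbE\Tr\ep{A+\mathcal M}\leq\ep{\Sigma/2}\Tr\ep A,\qquad
\mathbb P(\|\mathcal M\|\geq u)\leq2\mathcal N\ep{-u^2/2\Sigma}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\bbE_i$ be the expectation conditional on the past of step $i$. By convexity, $\ep{\mathcal M_i}\leq\cosh c_i+c_i^{-1}\mathcal M_i\sinh c_i$, so that $\bbE_i\ep{\mathcal M_i}\leq\ep{c_i^2/2}$. Lieb's theorem~\cite{Lieb} states that $Y\mapsto\Tr\exp(A'+\log Y)$ is concave on positive definite matrices, for any self-adjoint $A'$. If $A'$ is determined by the past, Jensen's inequality thus gives $\bbE_i\Tr\ep{A'+\mathcal M_i}\leq\ep{c_i^2/2}\Tr\ep{A'}$. Iteration proves the first bound. The second follows from Markov's inequality and the first bound, applied to $A=0$ and $\pm u\mathcal M/\Sigma$.
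\end{proof}

\subsection{Lieb--Robinson bounds}

Although $H_\parallel$ is of order $\epsilon^{-1}$, the propagation speed that matters here is of order one.

\begin{lemma}\label{lem:LR}
Let $A_1,A_2$ be self-adjoint bounded potentials, possibly evaluated at different values of $\xi$, and let $U_i$ be the propagator of $H_\parallel+A_i$. Suppose that at every time $A_1-A_2=\sum_{\mu'}w_{\mu'}\mu'$ as operators, with $\sum_{\mu'}|\mu'||w_{\mu'}|\leq Q$. Then for every bounded potential $B$,
\begin{equation*}
\sideset{}{'}\sum_\mu|B_\mu(t)|\,\big\|U_1(t,t')^*\mu\,U_1(t,t')-U_2(t,t')^*\mu\,U_2(t,t')\big\|\leq CQ\,(1+|t-t'|)^{d+1}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\vartheta(t)=\epsilon^{-1}\int_0^t\Delta$. Since $\partial_tN_+=-\iu[K,N_+]$,
\begin{equation*}
U_1(t,u)=\ep{-\iu\vartheta(t)N_+(t)}\,\tilde U(t,u)\,\ep{\iu\vartheta(u)N_+(u)},
\end{equation*}
where $\tilde U$ is generated by $K+\ep{\iu\vartheta N_+}A_1\ep{-\iu\vartheta N_+}$. Conjugation by $\ep{\iu\vartheta N_+}$ only multiplies letters by phases, so this generator satisfies~(\ref{Phi}) uniformly in $\epsilon$. For such interactions, the fermionic Lieb--Robinson bound~\cite{NSY} reads
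\begin{equation*}
\big\|\{\tilde U(t,u)^*a^\#_y\,\tilde U(t,u),a^\#_z\}\big\|\leq C\ep{C|t-u|-c\,\mathrm{dist}(y,z)},
\end{equation*}
where $a^\#$ is $a$ or $a^*$ and the distance is that of the torus. By the decay of $P_\beta$, the same bound holds for the band fields, and then also with $U_1$ in place of $\tilde U$. These anticommutators are moreover bounded by $2$.

The norm of the commutator of two even products is at most the sum of the norms of the anticommutators of their factors, when these factors have norm at most one. Summing over the terms of $B$, we find for every word $\mu'$ at time $u$ that
\begin{equation*}
\sideset{}{'}\sum_\mu|B_\mu(t)|\,\big\|[U_1(t,u)^*\mu\,U_1(t,u),\mu']\big\|\leq C|\mu'|\,(1+|t-u|)^d .
\end{equation*}
Duhamel's formula bounds the left side of the claim by the integral over $u$ of this expression, summed against $|w_{\mu'}(u)|$.
\end{proof}

\end{document}
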